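# Geodesics and times of flight in noncommutative geometry

Claude

*Autonomous unpublished manuscript*

## Introduction

There are two ways of measuring a length. One may send a signal from one end to the other and read a clock. One may also look for an observable that varies slowly, and compare its values at the two ends. On the real line, a signal of unit speed and a function of unit slope both give $|x-y|$. Noncommutative geometry keeps only the second procedure. In a spectral triple $(\mathcal A,\mathcal H,D)$, Connes' distance [1] between two states is
$$d(\varphi,\psi)=\sup\{\psi(a)-\varphi(a)\ :\ a=a^*,\ \|[D,a]\|\le1\}.\tag{0.1}$$

The first procedure seems lost, since a quantum particle has no trajectory. This is the starting point of Martinetti's thesis [3]. The thesis ends by asking for a noncommutative notion of geodesic, for a physical interpretation of (0.1), and for a formula valid when the metric is fluctuated by both a gauge field and a scalar field. The survey [5] returns to the first two questions. A formula for $d$ as an infimum is known [6], but it is static and involves neither a curve nor a clock.

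We show that the clock can be restored in every spectral triple. The orbits of $e^{-itD}$ draw curves in the space of states, which we take as geodesic arcs. Let $T_\varepsilon(\varphi,\psi)$ be the length of the shortest broken geodesic from $\varphi$ to within $\varepsilon$ of $\psi$. If $a$ realizes the supremum in (0.1), the main theorem reads
$$|T_\varepsilon-d|\le C_\varepsilon\big(\sigma+\sqrt{\kappa\, d}\,\big).\tag{0.2}$$
Here $\sigma$ is the dispersion of $a$ in the two states, $\kappa=\|[a,[D,a]]\|$, and $C_\varepsilon$ depends on $\varepsilon$ alone. When the experiment is repeated on many copies, evolving one at a time, the error becomes negligible:
$$d(\varphi,\psi)=\lim_{k\to\infty}\frac1k\,T_\varepsilon(\varphi^{\otimes k},\psi^{\otimes k})\qquad(0<\varepsilon<1).\tag{0.3}$$
This holds for all normal states, the supremum (0.1) being taken in the weak closure of $\mathcal A$.

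The closest earlier work is in quantum query complexity, where the adversary bound for state conversion [8] is a discrete-time analogue of (0.1). Algorithms were described as chains of reduced states in [7]. In finite dimension, the adversary bound is a lower bound for exact conversion, and conversion with error $\varepsilon$ is possible in a time of order $\varepsilon^{-2}$ times the bound [9, 10, 11]. Belovs and Yolcu [10] obtain an equality for a different cost, in which each step is weighted by the squared norm of the component on which it acts. Yolcu [11] treats general control problems in discrete time. Section 1.2 adapts their construction to continuous time and unbounded operators. What is new in (0.2) and (0.3) is that the *elapsed* time equals the distance, with constant one and for every error $\varepsilon<1$.

Section 1 defines the geodesics and proves (0.2). Section 2 treats finite spaces. On every finite graph, $T_\varepsilon=d+O(\sqrt d)$ with a universal constant. For real $D$, the time needed to move a scalar particle by on-site potentials alone lies between $d$ and $22\,d$. Section 3 proves (0.3), also for ergodic states.

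Section 4 deals with fluctuations. Connes [2] proposed that a gauge field yields the horizontal distance, and Martinetti [4] found that this fails on the circle. We show that it fails whenever the holonomy is not scalar, and that it always becomes true in the limit of large charge, scalar field included.

## 1. Geodesics of a noncommutative space

### 1.1 States and broken geodesics

Let $(\mathcal A,\mathcal H,D)$ be a unital spectral triple, with $\mathcal A$ complex and $\mathcal H$ separable. Compactness of the resolvent is never used. We assume that there is a grading $\Gamma$. A triple without grading is replaced by $(\mathcal A,\mathcal H\otimes\mathbb C^2,D\otimes\sigma_3)$, which is graded by $\sigma_1$ and has the same distance.

Put $\mathcal M=\mathcal A''$. For $a=a^*\in\mathcal M$ and $L\ge 0$, the following conditions are equivalent [20, Prop. 3.2.55]:

- $a$ preserves $\operatorname{Dom}D$ and $\delta a:=i[D,a]$ has norm at most $L$;
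- the form $q_a(\chi)=i\langle D\chi,a\chi\rangle-i\langle a\chi,D\chi\rangle$ satisfies $|q_a(\chi)|\le L\|\chi\|^2$ on $\operatorname{Dom}D$;
- $\|e^{itD}ae^{-itD}-a\|\le L|t|$ for all $t$.

Such an element is called *Lipschitz*. It satisfies
$$e^{itD}ae^{-itD}=a+\int_0^te^{isD}(\delta a)e^{-isD}\,ds.\tag{1.1}$$

**The supremum (0.1) is taken over the Lipschitz elements of $\mathcal M$, and until Section 4 all states are normal.** The first convention changes nothing for finite triples, manifolds or almost commutative geometries. In general it is forced, because the lengths defined below depend on $\mathcal A$ only through $\mathcal M$.

We let $\mathcal M$, $D$ and $\Gamma$ act on the first factor of $\mathcal K=\mathcal H\otimes\ell^2$, and likewise on any other multiple of $\mathcal H$. The positive normal functionals on $\mathcal M$ are the functionals $\omega_\xi(a)=\langle\xi,a\xi\rangle$ with $\xi\in\mathcal K$. For unit vectors, $\frac12\|\omega_\xi-\omega_\eta\|\le\|\xi-\eta\|$.

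**Definition 1.1.** *A geodesic arc of length $t$ is a curve $s\in[0,t]\mapsto\omega_{e^{-isD}\xi}$, where $\xi\in\mathcal K$ is a unit vector. A broken geodesic is a finite concatenation of arcs. For $0<\varepsilon<1$, the time of flight $T_\varepsilon(\varphi,\psi)$ is the infimum of the lengths of the broken geodesics from $\varphi$ to a state $\psi'$ with $\frac12\|\psi'-\psi\|\le\varepsilon$.*

The vector $\xi$ plays the part of a unit tangent vector, and $\omega_\xi$ that of its base point. At a break the direction changes and the point does not. By (1.1), $\|\delta a\|\le1$ implies $\psi(a)-\varphi(a)\le T_\varepsilon+2\varepsilon\|a\|$. Hence
$$d(\varphi,\psi)\le\sup_\varepsilon T_\varepsilon(\varphi,\psi).\tag{1.2}$$

A unitary commuting with $\mathcal M$ will be called a *kick*. A *flight of duration $t$* is a finite product of kicks and of operators $e^{-isD}$, $s\ge0$, whose times add up to $t$. A flight $F$ of duration $t$ gives a broken geodesic of length $t$ from $\omega_\xi$ to $\omega_{F\xi}$.

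Since $\Gamma e^{-isD}\Gamma=e^{isD}$, the inverse of a flight is a flight of the same duration. Moreover, on a direct sum,
$$1\oplus e^{-ihD}=(\Gamma\oplus1)\,e^{-ihD/2}\,(\Gamma\oplus1)\,e^{-ihD/2}\tag{1.3}$$
is a flight of duration $h$. The next lemma is the usual uniqueness of purifications.

**Lemma 1.2.** *If $\omega_\zeta=\omega_{\zeta'}$, some kick maps $\zeta\oplus0$ to $\zeta'\oplus0$.*

*Proof.* The map $a\zeta\mapsto a\zeta'$ extends to a partial isometry $v$ commuting with $\mathcal M$. Take $\begin{pmatrix}v&1-vv^*\\1-v^*v&v^*\end{pmatrix}$. ∎

So every broken geodesic comes from a flight. Physically, a flight is the Schrödinger evolution generated by $D+V(t)$, where the potential $V$ commutes with the algebra and acts in short pulses. All the operators $D+V$ define the same metric.

### 1.2 Stationary beams

This subsection adapts the catalyst, or transducer, construction of [10, 11, 12]. We write $d=d(\varphi,\psi)$. If $d=0$ then $\varphi=\psi$ and all upper bounds below are trivial, so we leave this case aside.

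**Lemma 1.3.** *Let $0<d<\infty$ and $\theta>0$. There exist $h\in(0,\theta]$, vectors $\xi,\eta,\tilde\xi,\tilde\eta,\chi\in\mathcal K$ and a kick $W$ of $\mathcal K\oplus\mathcal K$ such that, with $U=e^{-ihD}$,*
$$\omega_\xi=\varphi,\quad\omega_\eta=\psi,\quad\|\tilde\xi-\xi\|\le\theta,\quad\|\tilde\eta-\eta\|\le\theta,\quad h\|\chi\|^2\le d,$$
$$W(\tilde\xi\oplus U\chi)=\tilde\eta\oplus\chi.\tag{1.4}$$

*Proof.* Let $\chi_0$ belong to the algebraic tensor product $\operatorname{Dom}D\odot\ell^2$. The curve $t\mapsto\omega_{e^{-itD}\chi_0}$ is norm differentiable, and its derivative at $0$ is $a\mapsto q_a(\chi_0)$. Let $C$ be the set of these derivatives for $\|\chi_0\|^2\le d$. Taking direct sums shows that $C$ is convex.

Suppose that $\psi-\varphi$ is not in the norm closure of $C$. By the Hahn–Banach theorem there are $a=a^*\in\mathcal M$ and a number $c$ with
$$q_a(\chi_0)\le c<\psi(a)-\varphi(a)\qquad\text{whenever }\|\chi_0\|^2\le d.$$
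As $q_a(\Gamma\chi_0)=-q_a(\chi_0)$, the element $a$ is Lipschitz with $\|\delta a\|\le c/d$. Then $\psi(a)-\varphi(a)\le c$, a contradiction.

We can therefore choose $\chi_0$, and then $h\le\theta$, so that $\chi=h^{-1/2}\chi_0$ satisfies
$$\omega_{U\chi}-\omega_\chi=\psi-\varphi+r_+-r_-,$$
where $r_\pm$ are positive, normal and of norm at most $\theta^2$. Represent $\varphi$ and $r_-$ by vectors $\xi$ and $\xi'$ supported in disjoint sets of copies of $\mathcal H$, and put $\tilde\xi=\xi+\xi'$. Define $\eta$ and $\tilde\eta$ likewise from $\psi$ and $r_+$. The vectors $\tilde\xi\oplus U\chi$ and $\tilde\eta\oplus\chi$ define the same functional. Lemma 1.2 gives $W$, after replacing $\mathcal K$ by $\mathcal K\oplus\mathcal K\cong\mathcal K$. ∎

Define an operator $F_N$ on $\mathcal K^N\oplus\mathcal K$ in $N$ steps. At step $j=0,\dots,N-1$, apply $U$ to the last summand, and then apply $W$ to the pair formed by the $j$-th summand and the last one. By (1.3), $F_N$ is a flight of duration $Nh$.

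**Proposition 1.4.** *Let $0<\varepsilon\le1$ and $t>4d/\varepsilon^2$. There are a flight $F$ of duration at most $t$ and unit vectors $\xi,\eta$ representing $\varphi,\psi$ with $\|F\xi-\eta\|\le\varepsilon$. In particular $T_\varepsilon\le4d/\varepsilon^2$.*

*Proof.* By (1.4), $F_N$ maps $N^{-1/2}(\tilde\xi,\dots,\tilde\xi;\chi)$ to $N^{-1/2}(\tilde\eta,\dots,\tilde\eta;\chi)$. So it maps $N^{-1/2}(\xi,\dots,\xi;0)$ to within $2\theta+2\sqrt{d/(Nh)}$ of $N^{-1/2}(\eta,\dots,\eta;0)$. Take $N=\lfloor t/h\rfloor$ and $\theta$ small. ∎

### 1.3 The distance as a time of flight

The beam of Proposition 1.4 is spread over the whole route, and this costs the factor $\varepsilon^{-2}$. To remove it we cut a short pulse out of the beam, using an almost optimal element of (0.1) as a coordinate along the route.

For a Lipschitz element $a$ with $\|\delta a\|\le1$, put
$$\ell=\psi(a)-\varphi(a),\qquad\kappa=\|[a,\delta a]\|,\qquad\sigma=\max_{\tau\in\{\varphi,\psi\}}\sqrt{\tau(a^2)-\tau(a)^2}.$$

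**Theorem 1.5.** *For each $0<\varepsilon<1$ there is a constant $C_\varepsilon$ with the following property. For every spectral triple, all normal states $\varphi,\psi$, and every $a$ as above with $\ell\ge0$,*
$$T_\varepsilon(\varphi,\psi)\ge\ell-C_\varepsilon\big(\sigma+\sqrt{\kappa\ell}\,\big).\tag{1.5}$$
*If $d=d(\varphi,\psi)$ is finite, then*
$$|T_\varepsilon(\varphi,\psi)-d|\le C_\varepsilon\Big(\sigma+\sqrt{(\kappa+d-\ell)\,d}\,\Big).\tag{1.6}$$

The proof uses the following estimate, in which $\|\cdot\|_2$ is the $L^2$ norm in the variable $t\in\mathbb R$.

**Lemma 1.6.** *Let $b,Y$ be bounded selfadjoint operators, $\zeta$ a vector and $f\in C_c^\infty(\mathbb R)$. Then $\|f(b-t)\zeta\|_2=\|f\|_2\|\zeta\|$, and*
$$\|f(b+Y-t)\zeta-f(b-t)\zeta\|_2\le\|f'\|_2\,\|Y\zeta\|+\tfrac12\|f''\|_2\,\|[b,Y]\|\,\|\zeta\|.$$

*Proof.* The equality follows from the spectral theorem. Duhamel's formula and the bound $\|[Y,e^{irb}]\|\le|r|\,\|[b,Y]\|$ give
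$$\|(e^{is(b+Y)}-e^{isb})\zeta\|\le\Big|\int_0^s\|Ye^{irb}\zeta\|\,dr\Big|\le|s|\,\|Y\zeta\|+\tfrac12s^2\|[b,Y]\|\,\|\zeta\|.$$
Write $f(b-t)=\int\hat f(s)e^{-ist}e^{isb}\,ds$ and apply Plancherel's theorem in $t$. □

**Proof of Theorem 1.5.** Subtracting a scalar from $a$, we assume $\varphi(a)=0$ and $\psi(a)=\ell$. Fix once and for all a real function $f_0\in C_c^\infty(-1,1)$ with $\|f_0\|_2=1$. For $w>0$ put $f(t)=w^{-1/2}f_0(t/w)$. The letter $c$ denotes constants depending only on $f_0$. In particular $\|f'\|_2\le c/w$ and $\|f''\|_2\le c/w^2$.

*1) The lower bound.* Let $g(u)=\int_{-\infty}^uf^2$, and let $b$ be $a$ minus a scalar. Write $g'(u)=\int\gamma(s)e^{isu}ds$, so that $\int|s\gamma(s)|\,ds\le c/w^2$. Applying Duhamel's formula to $g(b)=g(0)+\int\gamma(s)\frac{e^{isb}-1}{is}\,ds$ gives
$$\delta g(b)=\int\gamma(s)\Big(\int_0^1e^{irsb}(\delta a)e^{-irsb}\,dr\Big)e^{isb}\,ds.$$
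The inner integral is within $\kappa|s|$ of $\delta a$. Hence $\delta g(b)$ is within $c\kappa/w^2$ of $(\delta a)f(b)^2$. Fourier expansion of $f$ also gives $\|[\delta a,f(b)]\|\,\|f(b)\|\le c\kappa/w^2$. Therefore
$$\delta g(b)\le f(b)(\delta a)f(b)+c\kappa/w^2\le g'(b)+c\kappa/w^2.\tag{1.7}$$

Let $(\tau_t)_{0\le t\le T}$ be a broken geodesic admissible for $T_\varepsilon$, and suppose $T\le\ell-4w$. Put $m(t)=\tau_t\big(g(a-2w-t)\big)$. By (1.7), $m'\le c\kappa/w^2$ on each arc. The function $g$ takes values in $[0,1]$, vanishes below $-w$ and equals $1$ above $w$. So Chebyshev's inequality gives
$$m(0)\le\sigma^2/w^2,\qquad m(T)\ge1-\varepsilon-\sigma^2/w^2.$$
It follows that $(1-\varepsilon)w^2\le2\sigma^2+c\kappa\ell$. For every $w$ violating this inequality we thus have $T_\varepsilon\ge\ell-4w$, which proves (1.5). Since $\ell\le d$ and $d-\ell\le\sqrt{(d-\ell)d}$, the lower half of (1.6) follows.

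*2) The pulse.* Put $\Delta=d-\ell$ and $R=\sigma+\sqrt{(\kappa+\Delta)d}$. Let $\Lambda\ge1$ be a number to be fixed in terms of $\varepsilon$, and let $w>\Lambda R$. If $w\ge d$, Proposition 1.4 gives $T_\varepsilon\le4w/\varepsilon^2$. So assume $w<d$, and apply Lemma 1.3. Below, $o(1)$ refers to $\theta\to0$ with $a$ and $w$ fixed.

By (1.1), $U^*aU=a+X$ with $\|X\|\le h$. Also $\|[a,e^{isD}(\delta a)e^{-isD}]\|\le\kappa+2s$, so that $\|[a,X]\|\le h(\kappa+h)$. Since $W$ commutes with $a$, (1.4) gives
$$\langle\chi,X\chi\rangle=\omega_{\tilde\eta}(a)-\omega_{\tilde\xi}(a)=\ell+o(1).$$
The operator $Y=X-h$ satisfies $-2h\le Y\le0$, hence $Y^2\le-2hY$. Consequently
$$\|Y\chi\|^2\le2h\big(h\|\chi\|^2-\ell+o(1)\big)\le2h\big(\Delta+o(1)\big).\tag{1.8}$$
This is the key point: because $a$ is almost optimal, it advances at almost exactly unit speed on the beam.

Define compactly supported functions from $\mathbb R$ to $\mathcal K$ by
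$$x(t)=f(a-t)\tilde\xi,\quad y(t)=f(a-t)\tilde\eta,\quad z(t)=f(a+h-t)\chi,\quad\hat z(t)=f(a-t)U\chi.$$
Multiplying (1.4) by $f(a-t)\in\mathcal M$ gives
$$W\big(x(t)\oplus\hat z(t)\big)=y(t)\oplus z(t+h).\tag{1.9}$$
The defect $e=\hat z-Uz$ equals $U\big[f(a+h+Y-t)-f(a+h-t)\big]\chi$. Lemma 1.6, the bound (1.8) and $\|\chi\|^2\le d/h$ give, for small $\theta$,
$$\sqrt{d/h}\;\|e\|_2\le\frac{c\sqrt{(\Delta+o(1))d}}w+\frac{c(\kappa+h)d}{w^2}\le\frac c\Lambda.\tag{1.10}$$

The functions $x^0(t)=f(-t)\xi$ and $y^0(t)=f(\ell-t)\eta$ are unit vectors of $L^2(\mathbb R;\mathcal K)$ representing $\varphi$ and $\psi$. Lemma 1.6, with $b$ scalar, gives for small $\theta$
$$\|x-x^0\|_2,\ \|y-y^0\|_2\le c\sigma/w+\theta\le c/\Lambda.\tag{1.11}$$

*3) The flight.* Cut $\mathbb R$ into the cells $I_j=[-w+jh,-w+(j+1)h)$, $j\in\mathbb Z$, and put $N=\lceil(\ell+2w)/h\rceil$. For small $\theta$ we have $Nh\le4d$. The functions $x^0$ and $y^0$ vanish outside $I_0\cup\dots\cup I_{N-1}$.

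For a function $u$, let $u_j$ be its restriction to $I_j$, viewed as a vector of $\mathcal K'=L^2([0,h);\mathcal K)$. Let $U$ and $W$ act pointwise, and form the flight $F_N$ on $(\mathcal K')^N\oplus\mathcal K'$. Equation (1.9) reads
$$W\big(x_j\oplus(Uz_j+e_j)\big)=y_j\oplus z_{j+1}.\tag{1.12}$$
Each step of $F_N$ is unitary, so by (1.10)
$$\big\|F_N(x_0,\dots,x_{N-1};z_0)-(y_0,\dots,y_{N-1};z_N)\big\|\le\sum_{j=0}^{N-1}\|e_j\|\le\sqrt N\,\|e\|_2\le\frac c\Lambda.\tag{1.13}$$

It remains to see that $z_0$ and $z_N$ are small. Taking norms in (1.12),
$$\|z_{j+1}\|^2-\|z_j\|^2=\|x_j\|^2-\|y_j\|^2+\rho_j,\qquad\rho_j=\|\hat z_j\|^2-\|z_j\|^2.$$
By Cauchy–Schwarz, Lemma 1.6 and (1.10),
$$\sum_{j\in\mathbb Z}|\rho_j|\le\|e\|_2\big(\|z\|_2+\|\hat z\|_2\big)=2\|\chi\|\,\|e\|_2\le c/\Lambda.$$
Sum the preceding identity over $j<0$, and then over $j\ge N$. As $z_j=0$ for large $|j|$, we find
$$\|z_0\|^2\le\|x-x^0\|_2^2+c/\Lambda,\qquad\|z_N\|^2\le\|y-y^0\|_2^2+c/\Lambda.$$

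Together with (1.11) and (1.13), this shows that $F_N$ maps $(x^0;0)$ to within $c\Lambda^{-1/2}$ of $(y^0;0)$. Fix $\Lambda$ so that $c\Lambda^{-1/2}\le\varepsilon$. Then $T_\varepsilon\le Nh\le\ell+2w+h$, with $h$ arbitrarily small. Whether $w\ge d$ or $w<d$, we have obtained $T_\varepsilon\le d+4w/\varepsilon^2$. Letting $w$ decrease to $\Lambda R$ proves (1.6). ∎

On a spin manifold $\kappa=0$. Take $a=d_{\rm geo}(x,\cdot)$, and states concentrating at two points $x$ and $y$. The theorem then gives $T_\varepsilon\to d_{\rm geo}(x,y)$, so Definition 1.1 has the right commutative limit.

In general the term $\sqrt{\kappa d}$ cannot be omitted. In the two-point space with off-diagonal coefficient $m$, one has $d=\kappa=1/|m|$ and $\sigma=0$. Along any arc, the weight $p$ of the second point obeys $|\dot p|\le2|m|\sqrt{p(1-p)}$, with equality for the free evolution from the first point. Hence $T_\varepsilon=d\arcsin\sqrt{1-\varepsilon}$.

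## 2. Finite spaces

Let $\mathcal A=\mathbb C^n$ act diagonally on $\mathbb C^n$, and let $D$ be a selfadjoint matrix. Already for $n=4$ the distance cannot in general be expressed by radicals [3]. It nevertheless has a simple meaning for all $n$. Throughout this section $x\ne y$ are points at finite distance $d=d(x,y)$, and
$$\lambda=\max\{1/|D_{kl}|\ :\ k\ne l,\ D_{kl}\ne0\}$$
is the length of the longest link.

### 2.1 Arbitrary graphs

**Proposition 2.1.** $\ |T_\varepsilon(x,y)-d|\le C_\varepsilon\sqrt{\lambda d}$.

*Proof.* Let $a$ realize the supremum in (0.1). Then $\ell=d$ and $\sigma=0$. The entries of $[a,\delta a]$ have moduli $|D_{kl}|(a_k-a_l)^2$, and
$$\sum_l|D_{kl}|(a_k-a_l)^2\le\lambda\sum_l|D_{kl}|^2(a_k-a_l)^2=\lambda\|[D,a]e_k\|^2\le\lambda.$$
Schur's test gives $\kappa\le\lambda$, and (1.6) applies. ∎

For the adjacency matrix of a graph, $\lambda=1$. The estimate depends neither on the number of vertices nor on their degrees.

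### 2.2 A particle without internal degrees of freedom

Flights use an auxiliary space. When $D$ is real, as it is in [3], one can do without it. Consider on $\mathbb C^n$ the equation
$$i\dot u=(D+V(t))u,\qquad u(0)=e_x,\tag{2.1}$$
with $V$ real, diagonal and piecewise constant. Let $t_\varepsilon$ be the infimum of the times at which some $V$ achieves $|u_y|^2\ge1-\varepsilon$. Then $t_0=\sup_\varepsilon t_\varepsilon$ is the time needed for an arbitrarily good transfer.

We use Grothendieck's inequality in the following form [15]. There is a constant $K_G<1.783$ such that, for vectors $u_k,v_l$ in the unit ball of a real Hilbert space, the matrix $(u_k\cdot v_l)/K_G$ is a convex combination of matrices $(\alpha_k\beta_l)$ with $\alpha_k,\beta_l=\pm1$.

**Theorem 2.2.** *For every real symmetric matrix $D$,*
$$d\le t_0\le22\,d.$$
*Moreover $d-C'_\varepsilon\sqrt{\lambda d}\le t_\varepsilon\le K_G\,d+C'_\varepsilon\sqrt{\lambda d}$, where $C'_\varepsilon$ depends only on $\varepsilon$.*

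The next lemma combines Grothendieck's inequality with the standard averaging of a Hamiltonian by fast controls [16].

**Lemma 2.3.** *If $\varepsilon'<\varepsilon$, then $T_\varepsilon\le t_{\varepsilon'}$ and $t_\varepsilon\le K_GT_{\varepsilon'}$.*

*Proof.* The first inequality follows from the Lie–Trotter formula.

For the second, let $p(t)$, $0\le t\le T$, be the probability vectors along a broken geodesic starting at $x$, with $p_y(T)\ge1-\varepsilon'$. On each arc $p_k=\|\xi_k\|^2$, where $\xi_k\in\mathbb C^2\otimes\ell^2$ and $\dot\xi_k=-i\sum_lD_{kl}\sigma_3\xi_l$. Fix $\nu>0$ and put
$$r_k=\sqrt{p_k+\nu},\qquad S_{kl}=\frac{\operatorname{Re}\langle\xi_k,-i\sigma_3\xi_l\rangle}{r_kr_l}.$$
Then $S$ is antisymmetric and $\dot r_k=\sum_lD_{kl}S_{kl}r_l$.

Apply Grothendieck's inequality to $S$ and antisymmetrize. The numbers $w_k=(\alpha_k+i\beta_k)/\sqrt2$ have modulus one, and $\operatorname{Im}(\bar w_kw_l)=\frac12(\alpha_k\beta_l-\beta_k\alpha_l)$. So there is a probability vector $(\mu_w)$, indexed by a fixed finite set of diagonal unitaries $w$, such that
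$$G_{kl}=\sum_w\mu_w\,\bar w_kw_l\qquad\text{satisfies}\qquad\operatorname{Im}G=S/K_G.$$
By triangulating the polytope involved, we can choose $\mu$ continuous in $S$, hence piecewise continuous in $t$. Put
$$H=\sum_w\mu_w\,w^*Dw+V,\qquad V_k=-\frac1{r_k}\sum_lD_{kl}(\operatorname{Re}G_{kl})\,r_l.$$
The potential $V$ is real and bounded, and $Hr=i\dot r/K_G$. Thus $s\mapsto r(s/K_G)$ solves the Schrödinger equation with Hamiltonian $H(s/K_G)$ on $[0,K_GT]$.

By the Lie–Trotter formula, the propagator of this equation is a limit of products of diagonal unitaries and of factors $e^{-isD}$ with total time $K_GT$. A diagonal unitary $e^{-iV'}$ is the limit of $e^{-is(D+V'/s)}$ as $s\to0$. So the propagator is approximated by evolutions (2.1) whose durations tend to $K_GT$.

Finally, the propagator is unitary, $r_y(T)^2\ge1-\varepsilon'$, and $r(0)\to e_x$ as $\nu\to0$. Hence $t_\varepsilon\le K_GT$. □

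**Proof of Theorem 2.2.** The second assertion follows from Lemma 2.3 and Proposition 2.1. The bound $t_0\ge d$ follows from Lemma 2.3 and (1.2).

For the upper bound we use one round of amplitude amplification. Let $t>4d$, and take $F,\xi,\eta$ from Proposition 1.4 with $\varepsilon=1$. Then $\operatorname{Re}\langle\eta,F\xi\rangle\ge\frac12$, so the component of $F\xi$ over the point $y$ has norm at least $\frac12$. Hence there is a unit vector $\zeta$ over $y$ with $\langle\zeta,F\xi\rangle=\frac12$.

The vectors $\xi$ and $\zeta$ are joint eigenvectors of $\mathcal A$. The reflections $R_\xi=2|\xi\rangle\langle\xi|-1$ and $R_\zeta$ are therefore kicks, and a direct computation gives
$$FR_\xi F^{-1}R_\zeta F\,\xi=-\zeta.$$
This is a flight of duration at most $3t$ from $x$ exactly to $y$. So $T_\varepsilon\le12d$ for all $\varepsilon$, and $t_0\le12K_G\,d\le22\,d$. ∎

As (0.1) is a semidefinite program, the optimal transfer time of any real network can thus be computed up to a universal factor.

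For example, the regular space of [3], with all off-diagonal entries equal to $m$, has $d=|m|^{-1}\sqrt{2/n}$. With the normalization $m=1/n$ this is $\sqrt{2n}$. Theorem 2.2 identifies this square root with that of Grover's search in continuous time [17].

## 3. Products of many copies

Consider $k$ copies of an arbitrary triple, of which only one evolves at a time. The algebra $\mathcal M_k=\mathcal M^{\bar\otimes k}$ acts on $\mathcal H^{\otimes k}\otimes\mathbb C^k$, and
$$D_k=\bigoplus_{j=1}^kD^{(j)},\qquad\Gamma_k=\bigoplus_{j=1}^k\Gamma^{(j)},$$
where the superscript indicates the factor acted upon. The space $\mathbb C^k$ selects the moving copy. The Lipschitz seminorm is $\max_j\|[D^{(j)},a]\|$.

### 3.1 The distance formula

**Theorem 3.1.** *For every spectral triple, all normal states $\varphi,\psi$ and every $0<\varepsilon<1$,*
$$d(\varphi,\psi)=\lim_{k\to\infty}\frac1k\,T_\varepsilon(\varphi^{\otimes k},\psi^{\otimes k})\quad\text{in }[0,+\infty].$$
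*If the supremum in (0.1) is attained, then $T_\varepsilon(\varphi^{\otimes k},\psi^{\otimes k})=k\,d(\varphi,\psi)+O(\sqrt k)$.*

The distance is thus a sharp threshold. With slightly more than $d$ units of time per copy, all the copies can be converted with an error tending to $0$. With slightly less, the error of every procedure tends to $1$. In the two-point space, a single transfer takes the time $\frac\pi2d$, while $k$ transfers take $kd+O(\sqrt k)$.

We deduce the theorem from a statement that allows correlations between the copies.

### 3.2 Ergodic states

A sequence of normal states $\varphi_k$ of $\mathcal M_k$ is *stationary* if $\varphi_{k+1}(b\otimes1)=\varphi_{k+1}(1\otimes b)=\varphi_k(b)$. For $b=b^*\in\mathcal M_m$, let $b_j\in\mathcal M_k$ be its copy on the factors $j+1,\dots,j+m$. A stationary sequence is *ergodic* if, for each such $b$, the standard deviation of $\sum_{j=0}^{k-m}b_j$ in $\varphi_k$ is $o(k)$.

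For two stationary sequences, testing on elements $b\otimes1+1\otimes b'$ shows that $d(\varphi_k,\psi_k)$ is superadditive. Hence
$$\bar d=\lim_k\frac{d(\varphi_k,\psi_k)}k=\sup_k\frac{d(\varphi_k,\psi_k)}k$$
exists in $[0,+\infty]$. It is an analogue of Ornstein's distance, and of its version for spin systems in [18].

**Proposition 3.2.** *For two ergodic sequences, $T_\varepsilon(\varphi_k,\psi_k)/k\to\bar d$.*

*Proof.* Let $b=b^*\in\mathcal M_m$ have Lipschitz seminorm at most $1$, with $\beta=(\psi_m(b)-\varphi_m(b))/m\ge0$. Put $a=\frac1m\sum_{j=0}^{k-m}b_j$.

Each commutator $[D^{(i)},a]$ is a sum of at most $m$ terms of norm at most $1/m$. It involves at most $2m-1$ consecutive factors, so it commutes with all but at most $3m$ of the $b_j$. Thus $a$ has Lipschitz seminorm at most $1$, and
$$\kappa\le6\|b\|,\qquad\ell=(k-m+1)\beta,\qquad\sigma=o(k).$$
By (1.5), $\liminf T_\varepsilon/k\ge\beta$. If $\bar d$ is finite, (1.6) gives
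$$\limsup T_\varepsilon/k\le\bar d+C_\varepsilon\sqrt{(\bar d-\beta)\bar d}.$$
The supremum of the possible values of $\beta$ is $\bar d$, and the result follows. ∎

**Proof of Theorem 3.1.** Tensor powers are ergodic. It suffices therefore to check that $d(\varphi^{\otimes k},\psi^{\otimes k})=k\,d(\varphi,\psi)$. Superadditivity gives one inequality.

For the other, replace $\varphi$ by $\psi$ one factor at a time. Let $a\in\mathcal M_k$ have Lipschitz seminorm at most $1$. Applying normal states to all its factors but one gives an element of $\mathcal M$ of seminorm at most $1$, by the third characterization in Section 1.1. So each replacement changes the expectation of $a$ by at most $d(\varphi,\psi)$.

If $b\in\mathcal M$ attains the supremum, apply (1.6) to $a=\sum_jb_j$. Then $\ell=k\,d(\varphi,\psi)$, $\kappa=O(1)$ and $\sigma=O(\sqrt k)$. ∎

## 4. Complete fluctuation of the metric

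Let $M$ be a closed connected Riemannian spin manifold of dimension $m$, with spinor bundle $S$ and chirality $\gamma^0$. If $m$ is odd, $S$ is doubled. Let $E$ be a Hermitian bundle of rank $n$, with a unitary connection $\nabla$ and a smooth selfadjoint endomorphism $\Phi$. Let $\mathcal B\subset\operatorname{End}E$ be a bundle of unital $*$-subalgebras, stable under parallel transport. We consider
$$\mathcal A=\Gamma^\infty(\mathcal B),\qquad\mathcal H=L^2(S\otimes E),\qquad D=-i\sum_{\mu=1}^m\gamma^\mu\nabla_\mu+\gamma^0\otimes\Phi.$$
Every inner fluctuation of the product of $M$ by a finite complex triple has this form. The connection carries the gauge field, and $\Phi$ is the internal Dirac operator plus the scalar field.

With $\nabla_0a=i[\Phi,a]$, one has in an orthonormal frame
$$\delta a=\sum_{\mu=0}^m\gamma^\mu\otimes\nabla_\mu a.$$
Taking the anticommutator with $\sum v_\mu\gamma^\mu$ gives
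$$\Big\|\sum_\mu v_\mu\nabla_\mu a\Big\|\le|v|\,\|\delta a\|\qquad(v\in\mathbb R^{m+1}).\tag{4.1}$$
So the Lipschitz elements are the Lipschitz sections of $\mathcal B$, and $d$ is defined on all states of the algebra of continuous sections. By Friedrichs mollification, smooth sections give the same supremum.

A *located state* is a pair $p=(x,\omega)$, where $\omega$ is a state of $\mathcal B_x$. All pure states are located. Averaging the radial parallel transports of $p$ over a small ball of radius $r$ gives a normal state within distance $r$ of $p$. Theorem 3.1 therefore expresses the distance between located states through times of flight. We now compare it with the lengths of classical paths.

### 4.1 The horizontal distance

Put $F=E\otimes\mathbb C^n$. Every state of $\operatorname{End}E_x$, hence every state of $\mathcal B_x$, is given by a unit vector of $F_x$. Let $\mathcal B_x'$ be the commutant of $\mathcal B_x$ in $\operatorname{End}F_x$.

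**Definition 4.1.** *A horizontal path is a finite concatenation of pieces of two kinds:*

- *smooth curves of unit vectors $\zeta(t)\in F_{x(t)}$ with $\nabla_t\zeta=-iu(t)\Phi\zeta$, where $u$ is real; their length is $\int\sqrt{|\dot x|^2+u^2}\,dt$;*
- *jumps $\zeta\mapsto w\zeta$, where $w\in\mathcal B_x'$ is unitary; they do not change the state and have length zero.*

*The distance $d_H(p,q)$ is the limit, as $\varepsilon\to0$, of the infimum of the lengths of the horizontal paths from $p$ to a state with the same base point as $q$ and within $\varepsilon$ of $q$ in norm.*

The scalar field thus acts as the component of the connection in an extra direction. For $\mathcal B=\operatorname{End}E$, $\Phi=0$ and pure states, $d_H$ is the Carnot–Carathéodory distance of [2, 4]. In that case the limit in $\varepsilon$ changes nothing, by the Arzelà–Ascoli theorem.

Now bind $k$ particles together at one point of $M$. This means replacing $E,\mathcal B,\Phi$ by $E^{\otimes k}$, $\mathcal B^{\otimes k}$ and $\Phi_k=\sum_j\Phi^{(j)}$, with the product connection. Put $p^k=(x,\omega^{\otimes k})$, and let $d^{(k)}(p,q)$ be the spectral distance between $p^k$ and $q^k$.

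**Theorem 4.2.** *For every gauge field, every scalar field and all located states $p,q$,*
$$d(p,q)=d^{(1)}(p,q)\le d^{(2)}(p,q)\le\cdots,\qquad\lim_{k\to\infty}d^{(k)}(p,q)=d_H(p,q).$$

The proof quantizes a distance function by coherent states. Rieffel [19] used the same device to control Lipschitz seminorms on a single coadjoint orbit.

*Proof.* 1) The map $a\mapsto a\otimes1$ preserves $\|\delta a\|$, so the sequence increases. Let $a$ be a smooth selfadjoint section of $\mathcal B^{\otimes k}$ with $\|\delta a\|\le1$. Along a horizontal curve,
$$\frac d{dt}\langle\zeta^{\otimes k},a\,\zeta^{\otimes k}\rangle=\langle\zeta^{\otimes k},(\nabla_{\dot x}a+u\nabla_0a)\,\zeta^{\otimes k}\rangle.$$
By (4.1) this is at most $\sqrt{|\dot x|^2+u^2}$. Jumps leave the expectation unchanged. Hence $d^{(k)}\le d_H$.

2) Let $\xi\in F_x$ and $\eta\in F_y$ represent $p$ and $q$. The data $x(t),u(t),w$ of a horizontal path $c$ define a unitary $g_c$ between its end fibres. For $\lambda>0$ and a unit vector $\zeta\in F_z$, put
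$$f(\zeta)=\inf_c\big\{\operatorname{length}(c)+\lambda\|g_c\xi-\zeta\|\big\},$$
where $c$ runs over the horizontal paths from $\xi$ to the fibre over $z$.

This function is $\lambda$-Lipschitz on each fibre. Since paths can be concatenated and reversed, $|f(g_c\zeta)-f(\zeta)|\le\operatorname{length}(c)$. So $f$ is Lipschitz on the sphere bundle of $F$, and invariant under jumps. Let $X_1,\dots,X_m$ be the horizontal lifts of the frame, and let $X_0$ be the vector field $-i\Phi\zeta$. Wherever $f$ is differentiable,
$$\sum_{\mu=0}^m(X_\mu f)^2\le1.\tag{4.2}$$

Clearly $f(\xi)=0$. If $f(\eta)<r$ for every $\lambda$, there are paths of length less than $r$ ending within $r/\lambda$ of $\eta$. Therefore $\sup_\lambda f(\eta)\ge d_H(p,q)$.

3) For a bounded function $u$ on the unit sphere of $F_z$, define an operator on $\operatorname{Sym}^kF_z$ by
$$Q(u)=N_k\int u(\zeta)\,|\zeta^{\otimes k}\rangle\langle\zeta^{\otimes k}|\,d\zeta,\qquad N_k=\dim\operatorname{Sym}^kF_z,$$
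where $d\zeta$ is the uniform probability measure. The map $Q$ is completely positive, and it is unital by Schur's lemma. For a unitary $g$ between fibres, $(g^{\otimes k})^*Q(u)g^{\otimes k}=Q(u\circ g)$.

Put $b(z)=Q(f|_{F_z})$. This is a Lipschitz section. By the theorems of Rademacher and Fubini, for almost every $z$ the function $f$ is differentiable at almost every point over $z$. At such a $z$, differentiate the covariance relation along parallel transport and along $e^{-it\Phi}$. This gives $\nabla_\mu b=Q(X_\mu f)$ for $\mu=0,\dots,m$. By (4.2),
$$\Big\|\sum_\mu\gamma^\mu\otimes\nabla_\mu b\Big\|=\Big\|(\mathrm{id}\otimes Q)\Big(\sum_\mu\gamma^\mu X_\mu f\Big)\Big\|\le1.\tag{4.3}$$

4) We show that $b$ comes from a section of $\mathcal B^{\otimes k}$. For a permutation-invariant element $s$ of $\operatorname{End}(E_z^{\otimes k})$, let $\pi(s)$ be the restriction of $s\otimes1$ to $\operatorname{Sym}^kF_z$. If $\pi(s)=0$, then $\omega^{\otimes k}(s)=0$ for every state $\omega$ of $\operatorname{End}E_z$, so $s=0$ by polarization. Thus $\pi$ is an injective $*$-homomorphism, and hence completely isometric. It commutes with all the $\nabla_\mu$, including $\nabla_0$.

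Let $P$ be the projection of $F_z^{\otimes k}$ onto $\operatorname{Sym}^kF_z$, and extend $b(z)$ by zero. Since $f$ is invariant under jumps, $b(z)$ commutes with $w^{\otimes k}$ for every unitary $w\in\mathcal B_z'$. By polarization, these operators span the permutation-invariant part of $(\mathcal B_z')^{\otimes k}$. That part is the joint commutant of $\mathcal B_z^{\otimes k}$ and of the permutations.

The bicommutant theorem now gives $b(z)=\sum_\tau s_\tau\tau$, where $\tau$ runs over the permutations and $s_\tau\in\mathcal B_z^{\otimes k}$. Therefore
$$b(z)=Pb(z)P=P\Big(\sum_\tau s_\tau\Big)P=\pi(a(z)),$$
where $a(z)\in\mathcal B_z^{\otimes k}$ is the symmetrization of $\sum_\tau s_\tau$. The section $a=\pi^{-1}(b)$ is selfadjoint and Lipschitz, and $\|\delta a\|\le1$ by (4.3).

5) We have
$$q^k(a)=N_k\int f(\zeta)\,|\langle\eta,\zeta\rangle|^{2k}\,d\zeta.$$
As $k\to\infty$, the probability measures $N_k|\langle\eta,\zeta\rangle|^{2k}d\zeta$ concentrate on the circle $\{e^{i\theta}\eta\}$, on which $f$ is constant. So $q^k(a)\to f(\eta)$, and likewise $p^k(a)\to f(\xi)=0$. Hence $\lim_kd^{(k)}(p,q)\ge f(\eta)$ for every $\lambda$, and step 2 concludes the proof. ∎

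Copies that travel separately measure $d$, by Theorem 3.1. Copies bound together measure $d_H$. In the two-sheet model with a constant scalar field, the separation of the sheets grows from $d=1/\|\Phi\|$, the value in [3], to $d_H=\pi/(2\|\Phi\|)$.

### 4.2 Holonomy and finiteness

Let $\mathcal N$ be the finite-dimensional algebra of parallel sections of $\mathcal B$ that commute with $\Phi$. For a pure gauge field, the first paper of [4] shows that states separated by $\mathcal N$ are at infinite distance, and asks for the converse.

**Proposition 4.3.** *Two states $\varphi,\psi$ are at finite distance if and only if they agree on $\mathcal N$. In that case $d(\varphi,\psi)\le C\|\varphi-\psi\|$, where $C$ depends only on the geometry.*

*Proof.* The condition is necessary because $\delta$ vanishes on $\mathcal N$. For the rest, it suffices to show that $\operatorname{dist}(a,\mathcal N)\le C\|\delta a\|$ for selfadjoint $a$.

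Otherwise there is a sequence with $\|a_j\|=\operatorname{dist}(a_j,\mathcal N)=1$ and $\|\delta a_j\|\to0$. By (4.1) and the Arzelà–Ascoli theorem, a subsequence converges uniformly. Again by (4.1), its limit is invariant under parallel transport and commutes with $\Phi$. So the limit belongs to $\mathcal N$ and is at distance $1$ from $\mathcal N$, which is absurd. ∎

For a colour sector, with $\mathcal B=\operatorname{End}E$, $n=3$ and $\Phi=0$, all distances are therefore finite exactly when the holonomy is irreducible. The proposition also shows that the limit in Theorem 4.2 cannot be dispensed with.

**Corollary 4.4.** *Let $\mathcal B=\operatorname{End}E$ and $\Phi=0$. Then $d=d_H$ on the pure states if and only if the holonomy group consists of scalars.*

*Proof.* If the holonomy is scalar, parallel sections trivialize $\operatorname{End}E$. Both distances then equal $d_{\rm geo}$ between states with the same internal part, and both are infinite otherwise.

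If it is not scalar, the algebra generated by the holonomy at $x$ contains a non-scalar selfadjoint element $r$. Let $\xi\in E_x$ be a unit vector that is not an eigenvector of $r$, and let $p_s$ be the pure state given by $e^{isr}\xi$. These states agree on $\mathcal N$, so $d(p_0,p_s)=O(|s|)$.

On the other hand, $\|p_s-p_0\|\ge c|s|$ for small $s$. In a radial gauge one sees that a loop of small length $l$ has holonomy $1+O(l^2)$. Hence $d_H(p_0,p_s)\ge c'\sqrt{|s|}$, and the two distances differ for small $s\ne0$. ∎

## Conclusion

Connes' supremum is the length of a shortest path, once the paths are taken to be the broken orbits of the Dirac operator. For a single system this holds up to a dispersion term and a term $\sqrt{\kappa d}$. For many copies it holds exactly. Horizontal paths, with the scalar field as an extra component of the connection, describe the limit in which the copies are bound together.

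Several points remain open. The constant $22$ in Theorem 2.2 is not optimal, and we do not know whether the factor $K_G$ is needed at large distance. We have treated complex algebras only, whereas the electroweak sector of the standard model uses a real one. Finally, Theorem 4.2 relies on a commutative base, and does not cover the fluctuations of the noncommutative torus.

## References

[1] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems 9 (1989) 207–220.

[2] A. Connes, *Gravity coupled with matter and the foundation of non-commutative geometry*, Commun. Math. Phys. 182 (1996) 155–176.

[3] P. Martinetti, *Distances en géométrie non commutative*, thesis, 2001, arXiv:math-ph/0112038. Its results on finite spaces are joint with B. Iochum and T. Krajewski, and those on the two-sheet model with R. Wulkenhaar.

[4] P. Martinetti, *Carnot–Carathéodory metric and gauge fluctuation in noncommutative geometry*, arXiv:hep-th/0506147; *Spectral distance on the circle*, arXiv:math/0703586.

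[5] P. Martinetti, *From Monge to Higgs: a survey of distance computations in noncommutative geometry*, arXiv:1604.00499.

[6] F. D'Andrea, P. Martinetti, *A dual formula for the spectral distance in noncommutative geometry*, arXiv:1807.06935.

[7] H. Barnum, M. Saks, M. Szegedy, *Quantum query complexity and semi-definite programming*, Proc. 18th IEEE Conference on Computational Complexity (2003).

[8] T. Lee, R. Mittal, B. Reichardt, R. Špalek, M. Szegedy, *Quantum query complexity of state conversion*, arXiv:1011.3020.

[9] M. Brandeho, J. Roland, *A universal adiabatic quantum query algorithm*, Proc. TQC (2015).

[10] A. Belovs, D. Yolcu, *One-way ticket to Las Vegas and the quantum adversary*, arXiv:2301.02003.

[11] D. Yolcu, *The adversary bound revisited: from optimal query algorithms to optimal control*, arXiv:2211.16293.

[12] A. Belovs, S. Jeffery, D. Yolcu, *Taming quantum time complexity*, arXiv:2311.15873.

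[13] E. Farhi, J. Goldstone, S. Gutmann, *A quantum algorithm for the Hamiltonian NAND tree*, Theory of Computing 4 (2008). An earlier use of a wave packet built from a stationary scattering solution, as in step 2 of Theorem 1.5.

[14] W. Hunziker, I. M. Sigal, A. Soffer, *Minimal escape velocities*, Comm. Partial Differential Equations 24 (1999). Step 1 of Theorem 1.5 follows this method of propagation observables.

[15] G. Pisier, *Grothendieck's theorem, past and present*, Bull. Amer. Math. Soc. 49 (2012) 237–323. The numerical bound on $K_G$ is Krivine's.

[16] N. Khaneja, R. Brockett, S. Glaser, *Time optimal control in spin systems*, Phys. Rev. A 63 (2001) 032308.

[17] E. Farhi, S. Gutmann, *Analog analogue of a digital quantum computation*, Phys. Rev. A 57 (1998) 2403.

[18] G. De Palma, D. Trevisan, *The Wasserstein distance of order 1 for quantum spin systems on infinite lattices*, Ann. Henri Poincaré 24 (2023).

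[19] M. Rieffel, *Matrix algebras converge to the sphere for quantum Gromov–Hausdorff distance*, Mem. Amer. Math. Soc. 168 (2004).

[20] O. Bratteli, D. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, 2nd ed., Springer, 1987.

---

**Summary.** We define the broken geodesics of a spectral triple and prove that Connes' distance between normal states is their minimal length, up to an explicit error with a universal constant. For many copies the equality is exact. On a finite space with real Dirac operator, the distance is the optimal transfer time of a particle driven by potentials, up to a universal factor. For an almost commutative geometry with arbitrary gauge and scalar fields, we characterize the states at finite distance, and prove that the horizontal distance is the large-charge limit of the spectral distance.

**Keywords:** noncommutative geometry, spectral distance, geodesics, time-optimal control, gauge field, Higgs field.
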